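\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\msf}{\mathsf}
\newcommand{\bs}{\boldsymbol}
\newcommand{\msV}{\mathsf V}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rpp}{rpp}
\DeclareMathOperator{\wt}{wt}

\title{Vertex functions of zero-dimensional type $D$ quiver varieties\\ via simple reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

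\begin{abstract}
We give a short proof of the theorem of Dinkins and Jang that the vertex function of a type $D$ Nakajima quiver variety with one minuscule framing is a product of $q$-binomial functions indexed by roots. We show that adding one element to the poset of the variety applies a simple reflection to the vertex function and multiplies it by one $q$-binomial function. This rests on a single identity of rational functions, which we prove by taking residues.

The argument uses no symmetric functions and is the same for all three minuscule vertices and all dimension vectors. As a by-product, it proves Okada's conjectured $(q,t)$-hook formula for $d$-complete posets.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Quiver varieties and 3d mirror symmetry}

The vertex function of a Nakajima quiver variety \cite{Nak94} is a series, introduced by Okounkov \cite{Oko}, that counts quasimaps from $\PP^1$ to the variety in equivariant $K$-theory. It remains interesting when the variety is a point. In that case 3d mirror symmetry predicts \cite{DS1} that it is a product of copies of the $q$-binomial function
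\[
F(z)=\prod_{i\ge 0}\frac{1-\hbar zq^i}{1-zq^i},
\]
evaluated at tangent weights of the dual variety. Such a formula was obtained in type $A$ by Dinkins and Smirnov \cite{DS2}.

\subsection{Zero-dimensional type \texorpdfstring{$D$}{D} varieties}

Consider the $D_n$ quiver with a one-dimensional framing $\msf w=\delta_k$ at a minuscule vertex $k\in\{1,n-1,n\}$. Let $\msf v$ be any dimension vector for which $\mc M(\msf v,\msf w)$ is nonempty, and put $\mu=\omega_k-\sum_i\msf v_i\alpha_i$. Our subject is the main theorem of Dinkins and Jang \cite[Theorem 1.2]{DJ}. Its normalizations are recalled in Section~\ref{sec:vertex}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
The vertex function of $\mc M(\msf v,\msf w)$ is
\[
\msV(\bs z)=\prod_{\alpha\in\Phi^+_\mu}F(e^\alpha),\qquad
\Phi^+_\mu=\{\alpha\in\Phi^+\mid(\mu,\alpha)<0\}.
\]
\end{theorem}

Localization writes $\msV$ as a sum over reverse plane partitions on a poset $P$ colored by the vertices of the quiver. In \cite{DJ} this sum is matched term by term with sums of skew Macdonald polynomials. One matching is needed for the spin vertices. For the first vertex there is a reduction step and then two more matchings. The resulting sums are evaluated by the Pieri, branching, inversion and Cauchy identities and by the formula for the partition function of a half-space Macdonald process.

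Our proof is an induction on $P$. Let $p$ be a maximal element, of color $i$. We sum over the entries of color $i$ only, keeping the others fixed, and find that the sum $Z_P$ satisfies
\begin{equation}\label{eq:intro}
Z_P=F(e^{\alpha_i})\cdot s_i\bigl(Z_{P\setminus\{p\}}\bigr).
\end{equation}
The product over roots satisfies the same recursion, and the theorem follows. The evaluation of the sum is contained in Sections~\ref{sec:identity} and~\ref{sec:proof}, and the only summation formula it quotes is the $q$-binomial theorem. We also rederive the localization formula, so that no result of \cite{DJ} is assumed.

\subsection{Earlier work}

The sum $Z_P$ is the one introduced by Okada \cite[Section 4]{Oka}, who conjectured a product formula for it on every connected $d$-complete poset. Using Macdonald polynomials, he treated shapes and shifted shapes; the latter are the posets that occur for the spin vertices. Ishikawa \cite{Ish} treated birds and banners. Dinkins, Krylov and Lance \cite{DKL} obtained further factorizations of vertex functions from known ones by slant sums. They also report work in progress by Nakajima, Okounkov and Zhou on all zero-dimensional ADE quiver varieties, which we have not seen.

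Two earlier ideas enter our argument. First, at $q=\hbar$ the recursion \eqref{eq:intro} is the toggling bijection for reverse plane partitions, used by Pak \cite{Pak} for Young diagrams and by Garver, Patrias and Thomas \cite{GPT} for minuscule posets. Second, Lemma~\ref{lem:source} is the trigonometric case of an identity of Ruijsenaars \cite[Theorem A.2]{Rui}. Its specialization \eqref{eq:finite}, including the way it is derived, is a case of \cite[Proposition 4.1]{HLNR}, and is closely related to a transformation of Langer, Schlosser and Warnaar \cite{LSW}. Transformations of this kind also appear as wall-crossing formulas in \cite{OS,Yos}. We prove what we need of these identities in full. Our contribution is to observe that a limit of \eqref{eq:finite} replaces toggling when $q\ne\hbar$, and to deduce \eqref{eq:intro}.

\subsection{Consequences}

The proof of \eqref{eq:intro} uses three properties of $P$, none of them special to type $D$. It therefore gives Okada's conjecture in general (Corollary~\ref{cor:okada}), including the minuscule posets of types $E_6$ and $E_7$.

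\subsection{Outline}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:identity} proves the $q$-series identity. Section~\ref{sec:posets} describes the posets and their quiver representations, and Section~\ref{sec:vertex} shows that $\msV=Z_P$. The product formula and the recursion are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}.

\section{Background}\label{sec:background}

\subsection{Quivers and roots}

Let $Q$ be a quiver whose underlying graph is a tree on $\{1,\dots,n\}$, and let $k$ be a vertex. We encode the framing by adding a vertex $0$ and an arrow $0\to k$, and call the result $\hat Q$. We write $i\sim j$ when $i$ and $j$ are adjacent in $\hat Q$. The quiver $D_n$ has arrows $i\to i+1$ for $1\le i\le n-2$ and $n-2\to n$.

Let $\alpha_i$, $\omega_i$ and $s_i$ be the simple roots, fundamental weights and simple reflections of $Q$, and let $\Phi^+$ be the set of positive real roots. Thus $(\omega_i,\alpha_j)=\delta_{ij}$, and $(\alpha_i,\alpha_j)$ is $2$ if $i=j$, is $-1$ if $i\sim j$, and is $0$ otherwise.

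\subsection{Nakajima quiver varieties}

Take vector spaces $V_i$ of dimensions $\msf v_i$, where $V_0=\CC$ and $\msf v_0=1$. A point of $\mc M(\msf v,\delta_k)$ consists of maps $X_e:V_i\to V_j$ and $Y_e:V_j\to V_i$ for each arrow $e:i\to j$ of $\hat Q$, up to the action of $\prod_{i\neq0}GL(V_i)$. The maps must satisfy the moment map equations
\begin{equation}\label{eq:moment}
\sum_{e:\,j\to i}X_eY_e-\sum_{e:\,i\to j}Y_eX_e=0\qquad(i\ne0),
\end{equation}
and must be stable, which means that $V_0$ generates $\bigoplus_iV_i$. Stable points have trivial stabilizers.

We use the following theorem of Nakajima \cite{Nak94,Nak98}. If $Q$ is of type ADE and $k$ is minuscule, then $\mc M(\msf v,\delta_k)$ is a single point when $\omega_k-\sum_{i\neq 0}\msf v_i\alpha_i$ is a weight of the irreducible representation of highest weight $\omega_k$, and is empty otherwise. In type $D_n$ there are $2n$ such weights for $k=1$, and $2^{n-1}$ for $k=n-1,n$.

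The torus $\CC^\times_\hbar$ scales the maps $Y_e$. At a fixed point it acts on the $V_i$, trivially on $V_0$, so that the $X_e$ preserve weights and the $Y_e$ multiply them by $\hbar$. As in \cite{DJ}, the polarization is
\[
T^{1/2}=\sum_{i\to j}\Hom(V_i,V_j)-\sum_{i\ne0}\Hom(V_i,V_i).
\]
Here and below, arrows are those of $\hat Q$.

\subsection{\texorpdfstring{$q$}{q}-Pochhammer symbols}

For $d\in\ZZ$ put $(x)_d=\prod_{i\ge0}(1-xq^i)/(1-xq^{d+i})$. For $m,d\ge0$ put
\[
f_m(d)=\frac{(\hbar^{m+1})_d}{(q\hbar^m)_d}=\prod_{i=1}^d\frac{1-\hbar^{m+1}q^{i-1}}{1-\hbar^mq^i}.
\]
The first expression also defines $f_m(d)$ when $m<0$ and $d\le0$. Comparing factors gives
\begin{equation}\label{eq:flip}
f_{-m-1}(-d)=(q/\hbar)^df_m(d)\qquad(m,d\ge0).
\end{equation}
The $q$-binomial theorem \cite{GR} states that $F(z)=\sum_{d\ge0}f_0(d)z^d$.

\section{A \texorpdfstring{$q$}{q}-series identity}\label{sec:identity}

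\subsection{Ruijsenaars' identity}

The function
\[
\zeta(y)=\frac{(1-qy)(1-\hbar y/q)}{(1-y)(1-\hbar y)}
\]
satisfies $\zeta(0)=\zeta(\infty)=1$, $\zeta(1/q)=0$ and
\begin{equation}\label{eq:sym}
\zeta\bigl(1/(\hbar y)\bigr)=\zeta(y).
\end{equation}

\begin{lemma}[\cite{Rui}]\label{lem:source}
For variables $\xi_s$ indexed by a finite set $S$,
\[
R_S:=\sum_{S=K\sqcup L}\bigl(z^{|K|}-z^{|L|}\bigr)\prod_{s\in K,\ t\in L}\zeta(\xi_t/\xi_s)=0.
\]
\end{lemma}

\begin{proof}
We induct on $|S|$, starting from $R_\emptyset=0$. Fix $s\in S$ and regard $R_S$ as a rational function of $\xi_s$. Its value at infinity is $(1+z)R_{S\setminus\{s\}}=0$, so it suffices to show that it has no poles. The possible poles are simple and lie at $\xi_s=\xi_t$ and $\xi_s=\hbar^{\pm1}\xi_t$ for $t\ne s$. The first does not occur, because $(\xi_s-\xi_t)R_S$ is antisymmetric in $\xi_s,\xi_t$ and so vanishes at $\xi_s=\xi_t$.

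At $\xi_s=\hbar\xi_t$, only the terms with $s\in K$ and $t\in L$ are singular. In such a term, the factor linking a third index $j$ to $\{s,t\}$ is $\zeta(\xi_t/\xi_j)$ if $j\in K$, and $\zeta(\xi_j/\xi_s)$ if $j\in L$. By \eqref{eq:sym} these agree at $\xi_s=\hbar\xi_t$. The residue is therefore a multiple of $R_{S\setminus\{s,t\}}=0$. Exchanging $s$ and $t$ rules out the pole at $\xi_t=\hbar\xi_s$.
\end{proof}

\subsection{Specialization}

Fix $N\ge1$ and integers
\[
m_1<\dots<m_N,\qquad l_1\le u_1\le l_2\le\dots\le u_{N-1}\le l_N.
\]
Write $f_{ab}=f_{m_a-m_b}$ for $b\le a$, and $g_{ab}=f_{m_a-m_b-1}$ for $b<a$. Given one more integer $u_N\ge l_N$ and integers $l_a\le d_a\le u_a$, let
\begin{equation}\label{eq:w}
w(d)=\prod_{1\le b\le a\le N}\frac{f_{ab}(d_a-l_b)\,f_{ab}(u_a-d_b)}{f_{ab}(d_a-d_b)}
\prod_{1\le b<a\le N}\frac{g_{ab}(l_a-d_b)\,g_{ab}(d_a-u_b)}{g_{ab}(d_a-d_b)}.
\end{equation}
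Define $w^+(d_1,\dots,d_N)$ by deleting from \eqref{eq:w} each $f$ whose argument involves $u_N$. Define $w^-(d_1,\dots,d_{N-1})$ by deleting each $f$ and $g$ whose argument involves $u_N$ or $d_N$.

\begin{proposition}\label{prop:local}
Summing over $l_a\le d_a\le u_a$ for $a<N$, and on the left also over all $d_N\ge l_N$, we have
\[
\sum_{d_1,\dots,d_N}w^+(d)\,z^{\sum_{a\le N}(d_a-l_a)}
=F(z)\sum_{d_1,\dots,d_{N-1}}w^-(d)\,z^{\sum_{a<N}(u_a-d_a)}.
\]
\end{proposition}

\begin{proof}
Let $S$ be the union of the disjoint intervals of integers $[l_a,u_a)$ for $1\le a\le N$. In Lemma~\ref{lem:source}, set $\xi_s=\hbar^{m_a}q^s$ for $s\in[l_a,u_a)$. No pole is met, since the powers of $q$ are distinct. As $\zeta(1/q)=0$, a term vanishes unless $K$ meets each interval in an initial segment, that is, unless
\[
K=\bigcup_a[l_a,d_a),\qquad L=\bigcup_a[d_a,u_a)\qquad\text{with }l_a\le d_a\le u_a.
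\]

For $m\ge0$ and $d\ge1$ we have $\zeta(\hbar^mq^d)=f_m(d)^2/\bigl(f_m(d-1)f_m(d+1)\bigr)$. Hence, for $A\le B\le C\le D$, the following product telescopes:
\[
\prod_{s\in[A,B)}\ \prod_{t\in[C,D)}\zeta(\hbar^mq^{t-s})=\frac{f_m(C-A)\,f_m(D-B)}{f_m(C-B)\,f_m(D-A)}.
\]
For $b\le a$, apply this to the $b$th interval of $K$ and the $a$th interval of $L$, with $m=m_a-m_b$ and $(A,B,C,D)=(l_b,d_b,d_a,u_a)$. For $b<a$, first use \eqref{eq:sym}, and then apply it to the $b$th interval of $L$ and the $a$th interval of $K$, with $m=m_a-m_b-1$ and $(A,B,C,D)=(d_b,u_b,l_a,d_a)$. We obtain
\[
\prod_{s\in K,\ t\in L}\zeta(\xi_t/\xi_s)=\frac{w(d)}{\prod_{b\le a}f_{ab}(u_a-l_b)\prod_{b<a}g_{ab}(l_a-u_b)}.
\]
The denominator is independent of $d$, so Lemma~\ref{lem:source} becomes
\begin{equation}\label{eq:finite}
\sum_dw(d)\,z^{\sum_{a\le N}(d_a-l_a)}=\sum_dw(d)\,z^{\sum_{a\le N}(u_a-d_a)}.
\end{equation}

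Now let $u_N\to\infty$. The coefficients in the proposition are rational in $q$ and $\hbar$, so we may assume $0<q,\hbar<1$. Then $f_m(d)$ has a finite positive limit $f_m(\infty)$. Put $\kappa=\prod_{b\le N}f_{Nb}(\infty)$. On the left of \eqref{eq:finite}, keep $d$ fixed; then $w(d)\to\kappa\,w^+(d)$. On the right, keep $d_1,\dots,d_{N-1}$ and $j=u_N-d_N$ fixed; then $w(d)\to\kappa\,f_0(j)\,w^-(d)$. In these coordinates, the coefficient of a given power of $z$ on either side is a sum over a finite set that is independent of $u_N$ once $u_N$ is large. We may thus take the limit term by term. Cancelling $\kappa$ and summing $f_0(j)z^j$ over $j\geq 0$ gives the result.
\end{proof}

\section{Stable type \texorpdfstring{$D$}{D} quiver representations}\label{sec:posets}

\subsection{Framed heaps}

We isolate the properties of minuscule posets \cite{Pro,Ste} that will be used.

\begin{definition}
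A \emph{framed heap} for $(Q,k)$ is a finite poset $P$ with least element $\hat0$, a coloring $c:P\to\{0,\dots,n\}$ with $c^{-1}(0)=\{\hat0\}$, and a rank function $r:P\to\ZZ$ with $r(\hat0)=0$, such that:
\begin{itemize}
\item[(H1)] If $y$ covers $x$, then $r(y)=r(x)+1$ and $c(y)\sim c(x)$.
\item[(H2)] Elements with equal or adjacent colors are comparable.
\item[(H3)] For each color $i\ne0$ that occurs, exactly one element of color adjacent to $i$ lies below the lowest element of color $i$, and exactly two lie between any two consecutive elements of color $i$.
\end{itemize}
We put $\msf v_i=|c^{-1}(i)|$ and $\mu_P=\omega_k-\sum_{i\neq 0}\msf v_i\alpha_i$.
\end{definition}

A nonempty order ideal of a framed heap is a framed heap. Given (H2), condition (H3) is equivalent to
\begin{equation}\label{eq:count}
\#\{y<x: c(y)\sim c(x)\}=2\,\#\{y<x: c(y)=c(x)\}+1\qquad(x\ne\hat0).
\end{equation}
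Since $\hat Q$ is a tree, (H1) shows that $r(y)-r(x)$ is even if $c(x)=c(y)$ and odd if $c(x)\sim c(y)$. We write
\[
m(x,y)=\left\lfloor\frac{r(y)-r(x)}2\right\rfloor.
\]

\subsection{The type \texorpdfstring{$D$}{D} posets}

Let $Q=D_n$. For $k=1$, let $\mc P_k$ be the graded poset
\[
\hat0<1<2<\dots<n-2<\{n-1,\ n\}<\overline{n-2}<\dots<\bar2<\bar1,
\]
in which only $n-1$ and $n$ are incomparable, and $i$ and $\bar\imath$ have color $i$. Conditions (H1)--(H3) can be read off from the display.

For $k\in\{n-1,n\}$, let $\mc P_k$ consist of $\hat0$ and the pairs $(a,b)$ with $1\le a\le b\le n-1$, ordered componentwise, with $r(a,b)=a+b-1$. For $a<b$ put $c(a,b)=n-1-(b-a)$. Color $(1,1),(2,2),\dots$ alternately by the two spin vertices, starting with $k$. Conditions (H1) and (H2) are immediate. The single element required by (H3) is $\hat0$ below $(1,1)$, is $(1,2)$ below $(2,2)$, and is $(1,b-1)$ below $(1,b)$ for $b>1$. The two elements between $(a,b)$ and $(a+1,b+1)$, for $a<b$, are $(a,b+1)$ and $(a+1,b)$. The two between $(a,a)$ and $(a+2,a+2)$ are $(a,a+1)$ and $(a+1,a+2)$.

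The next construction is the one used in \cite{DEKM,DJ}.

\begin{proposition}\label{prop:rep}
Let $Q=D_n$ and $k\in\{1,n-1,n\}$. If $\mc M(\msf v,\delta_k)$ is nonempty, then $\msf v$ is the dimension vector of an order ideal $P\subset\mc P_k$. The unique point has a representative in which $V_i$ has basis $\{e_x: x\in P,\ c(x)=i\}$, and the matrix coefficient from $e_x$ to $e_y$ is nonzero exactly when $y$ covers $x$.
\end{proposition}

\begin{proof}
Let $P$ be any nonempty order ideal. Give each cover the coefficient $1$, except that for $k=1$ the cover $n<\overline{n-2}$ gets $-1$. This representation is generated by $e_{\hat0}$, so it is stable. The left side of \eqref{eq:moment}, applied to $e_x$, is a signed sum over chains of covers $x<y<x'$ with $c(x)=c(x')=i$. These chains come in pairs, forming squares in the Hasse diagram. In the spin case, one middle color of a square has an arrow to $i$ and the other has an arrow from $i$, so the two terms cancel. For $k=1$ there is at most one square, and its terms cancel because of the inserted sign.

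Each ideal thus gives a nonempty variety. Different ideals have different dimension vectors, since each color class is a chain. There are $2n$ nonempty ideals for $k=1$. In the spin case they correspond to strict partitions with parts less than $n$, so there are $2^{n-1}$. By Nakajima's theorem, we have found every nonempty $\mc M(\msf v,\delta_k)$.
\end{proof}

Choose integers $h_i$ with $h_0=0$ and $h_j=h_i+1$ for $i\to j$. By (H1), the $\CC^\times_\hbar$-weight of $e_x$ is $\wt(x)=\hbar^{(r(x)-h_{c(x)})/2}$. In particular,
\begin{equation}\label{eq:wt}
\wt(y)/\wt(x)=\hbar^{m(x,y)}\qquad\text{if $c(x)\to c(y)$ or $c(x)=c(y)$},
\end{equation}
and the weights of each $V_i$ are distinct.

\section{Vertex functions}\label{sec:vertex}

\subsection{General definitions}

A quasimap from $\PP^1$ to $\mc M=\mc M(\msf v,\delta_k)$ consists of vector bundles $\mathscr V_i$ of ranks $\msf v_i$, with $\mathscr V_0=\mc O$, and bundle maps $X_e,Y_e$ satisfying \eqref{eq:moment}. Its degree is $(\deg\mathscr V_i)_{i\neq0}$. It is nonsingular at $\infty$ if its fiber there is stable. The torus $\CC^\times_q$ acts by rotating $\PP^1$. The vertex function \cite[Section 7]{Oko} is
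\[
V(\bs z)=\sum_{\bs d}\bs z^{\bs d}\,\operatorname{ev}_{\infty,*}\hat{\mc O}^{\bs d}_{\mathrm{vir}},
\]
where $\hat{\mc O}^{\bs d}_{\mathrm{vir}}$ is the symmetrized virtual structure sheaf on the space of degree $\bs d$ quasimaps nonsingular at $\infty$, and the pushforward is defined by localization.

We use the standard form of the contribution of an isolated fixed quasimap; see \cite[Proposition 1]{AFO} or \cite[Lemma 3]{Din}. Write the virtual bundle on $\PP^1$ induced by $T^{1/2}$ as $\sum\pm\,u\,\mc O(d)$, where $u$ is the weight of the summand at $\infty$. The contribution is then
\begin{equation}\label{eq:loc}
\bs z^{\bs d}\prod\left(\bigl(-q\hbar^{-1/2}\bigr)^d\,\frac{(\hbar u)_d}{(qu)_d}\right)^{\pm1}.
\end{equation}

The normalization of \cite{DJ} is as follows. For $j\neq0$, put
\[
\msf a_j=\msf v_j-\sum_{j\to i}\msf v_i,\qquad
\msf b_j=\sum_{i\to j}\msf v_i-\sum_{j\to i}\msf v_i.
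\]
The series $\msV(\bs z)$ is obtained from $V(\bs z)$ by $z_j\mapsto(-\hbar^{-1/2})^{\msf b_j}z_j$, and $e^{\alpha_j}=(q/\hbar)^{\msf a_j}z_j$.

\subsection{Type \texorpdfstring{$D$}{D} vertex functions}

\begin{definition}[cf.\ \cite{Oka}]
For a framed heap $P$, let $\rpp(P)$ be the set of order-preserving maps $\pi:P\to\ZZ$ with $\pi(\hat0)=0$. Write $\pi_{xy}=\pi(y)-\pi(x)$ and $\beta(\pi)=\sum_{x\ne\hat0}\pi(x)\alpha_{c(x)}$, and set
\[
W_P(\pi)=\frac{\displaystyle\prod_{x<y,\ c(x)\sim c(y)}f_{m(x,y)}(\pi_{xy})}
{\displaystyle\prod_{x<y,\ c(x)=c(y)}f_{m(x,y)}(\pi_{xy})\,f_{m(x,y)-1}(\pi_{xy})},
\qquad
Z_P=\sum_{\pi\in\rpp(P)}W_P(\pi)\,e^{\beta(\pi)}.
\]
\end{definition}

\begin{proposition}\label{prop:VZ}
In the setting of Proposition~\ref{prop:rep}, we have $\msV(\bs z)=Z_P$.
\end{proposition}

\begin{proof}
A quasimap fixed by $\CC^\times_\hbar\times\CC^\times_q$ consists of equivariant bundles and invariant maps. Its fiber at $\infty$ is the representation of Proposition~\ref{prop:rep}, on which $\CC^\times_q$ acts trivially by stability. The weights of $V_i$ are distinct, so $\CC^\times_\hbar$ splits $\mathscr V_i$ into line bundles:
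\[
\mathscr V_i=\bigoplus_{c(x)=i}\wt(x)\,\mc O\bigl(\pi(x)[0]\bigr),\qquad \pi(x)\in\ZZ,\quad\pi(\hat0)=0.
\]
A $\CC^\times_q$-invariant map $\mc O(d[0])\to\mc O(d'[0])$ is a scalar multiple of the inclusion if $d\le d'$, and is zero otherwise. So the maps of the fiber at $\infty$ extend over $\PP^1$ exactly when $\pi(x)\le\pi(y)$ for every cover $x<y$. The extension is unique and satisfies \eqref{eq:moment}. The same holds in families, so the fixed locus is the reduced discrete set $\rpp(P)$.

The virtual bundle induced by $T^{1/2}$ has degree $\sum_j\msf b_j\deg\mathscr V_j$. Thus \eqref{eq:wt} and \eqref{eq:loc} give
\[
\msV(\bs z)=\sum_{\pi\in\rpp(P)}
\frac{\prod_{c(x)\to c(y)}f_{m(x,y)}(\pi_{xy})}{\prod_{c(x)=c(y)}f_{m(x,y)}(\pi_{xy})}
\prod_{x\ne\hat0}\Bigl((q/\hbar)^{\msf b_{c(x)}-\msf a_{c(x)}}e^{\alpha_{c(x)}}\Bigr)^{\pi(x)},
\]
where the first two products run over ordered pairs $(x,y)$. Apply \eqref{eq:flip} to the pairs with $x>y$. By (H2), the summand becomes $W_P(\pi)e^{\beta(\pi)}\prod_{x\neq\hat0}(q/\hbar)^{\nu(x)\pi(x)}$, where for $x$ of color $j$,
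\begin{align*}
\nu(x)={}&\Bigl(\sum_{i\to j}\msf v_i-\msf v_j\Bigr)+\#\{y<x:j\to c(y)\}-\#\{y>x:c(y)\to j\}\\
&\qquad-\#\{y<x:c(y)=j\}+\#\{y>x:c(y)=j\}\\
={}&\#\{y<x:c(y)\sim j\}-2\,\#\{y<x:c(y)=j\}-1.
\end{align*}
This is zero by \eqref{eq:count}.
\end{proof}

\section{Vertex functions for zero-dimensional varieties}\label{sec:main}

\begin{theorem}\label{thm:main}
For every framed heap $P$, with $\mu=\mu_P$,
\[
Z_P=\prod_{\alpha\in\Phi^+_\mu}F(e^\alpha).
\]
In particular, if $Q=D_n$, $k\in\{1,n-1,n\}$ and $\mc M(\msf v,\delta_k)$ is nonempty, then $\msV(\bs z)=\prod_{\alpha\in\Phi^+_\mu}F(e^\alpha)$.
\end{theorem}

The second statement follows from the first by Proposition~\ref{prop:VZ}. We will deduce the first from the following recursion, in which $s_i$ acts on formal sums by $e^\beta\mapsto e^{s_i\beta}$.

\begin{proposition}\label{prop:step}
Let $p\neq\hat0$ be a maximal element of a framed heap $P$, let $i=c(p)$, and let $P'=P\setminus\{p\}$. Then
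\[
Z_P=F(e^{\alpha_i})\cdot s_i(Z_{P'}).
\]
\end{proposition}

If we remove maximal elements one at a time until only $\hat0$ is left, and their colors are $i_1,i_2,\dots$, the recursion gives
\begin{equation}\label{eq:word}
Z_P=\prod_jF\bigl(e^{s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}}\bigr).
\end{equation}

\begin{example}
Let $Q=D_4$, $k=4$ and $\msf v=(1,2,1,1)$. The colors can be removed in the order $2,1,3,2,4$. The roots in \eqref{eq:word} are
\[
\alpha_2,\quad\alpha_1+\alpha_2,\quad\alpha_2+\alpha_3,\quad\alpha_1+\alpha_2+\alpha_3,\quad\alpha_1+2\alpha_2+\alpha_3+\alpha_4.
\]
Since $\msf a=(-1,0,1,1)$, we recover the first example of \cite[Section 6]{DJ}:
\[
\msV(\bs z)=F(z_2)\,F\bigl(\tfrac\hbar qz_1z_2\bigr)\,F\bigl(\tfrac q\hbar z_2z_3\bigr)\,F(z_1z_2z_3)\,F\bigl(\tfrac q\hbar z_1z_2^2z_3z_4\bigr).
\]
\end{example}

\subsection{Relation with hook formulas}

The following consequence is not needed for Theorem~\ref{thm:main}. We use the notation of \cite[Section 4]{Oka}, with $t=\hbar$.

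\begin{corollary}[Okada's conjecture]\label{cor:okada}
For every connected $d$-complete poset $D$,
\[
\sum_{\sigma\in\mc A(D)}W_D(\sigma;q,t)\,\bs z^\sigma=\prod_{v\in D}F\bigl(\bs z[H_D(v)]\bigr).
\]
\end{corollary}

\begin{proof}
Let $Q$ be the top tree of $D$, with any orientation, and let $k$ be the color of the maximum of $D$. Reverse the order of $D$ and adjoin $\hat0$ to get a colored poset $P$. It is ranked by \cite[Proposition 4.1]{Oka}, and then satisfies (H1) and (H2) by \cite[Proposition 2.5]{NO}. By \cite[Propositions 2.9 and 2.11(b)]{NO}, the product of the simple reflections along a linear extension of an order ideal $I\subset P\setminus\{\hat0\}$ sends $\omega_k$ to $\omega_k-\sum_{y\in I}\alpha_{c(y)}$. Comparing the ideals $\{\hat0<y\le x\}$ and $\{\hat0<y<x\}$ gives
\[
\Bigl(\omega_k-\sum_{\hat0<y<x}\alpha_{c(y)},\ \alpha_{c(x)}\Bigr)=1,
\]
which is \eqref{eq:count}. So $P$ is a framed heap. When Okada's variable of color $i$ is identified with $e^{\alpha_i}$, the left side of the corollary is $Z_P$ by definition. The hook monomials are the arguments of $F$ in \eqref{eq:word}, by \cite[Proposition 2.10(b)]{NO}.
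\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Summing over one color}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $x_1<\dots<x_N=p$ be the elements of color $i$, and let $Y$ be the set of elements of color adjacent to $i$. Fix an order-preserving map $\sigma:P\setminus\{x_1,\dots,x_N\}\to\ZZ$ with $\sigma(\hat0)=0$. It suffices to prove the identity for the parts of $Z_P$ and $Z_{P'}$ that come from extensions of $\sigma$.

No element of $Y$ lies above $p$. By (H2) and (H3), $Y$ consists of one element $y_1^-$ below $x_1$, and of two elements $y_a^+,y_{a+1}^-$ between $x_a$ and $x_{a+1}$ for each $a<N$. Name these two so that $\sigma(y_a^+)\le\sigma(y_{a+1}^-)$, and so that $y_a^+<y_{a+1}^-$ if they are comparable. Then $y_a^+$ is minimal among the elements of $Y$ above $x_a$. By (H1), the first step of a saturated chain from $x_a$ to $y_a^+$ lands in $Y$, so $y_a^+$ covers $x_a$. In the same way, $x_a$ covers $y_a^-$. Hence
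\[
r(y_a^\pm)=r(x_a)\pm1.
\]

Put $l_a=\sigma(y_a^-)$, $u_a=\sigma(y_a^+)$ and $m_a=\lfloor r(x_a)/2\rfloor$. Then $m_1<\dots<m_N$ and $l_1\le u_1\le l_2\le\dots\le l_N$. An extension $\pi'\in\rpp(P')$ of $\sigma$ is a choice of values $d_a$ at $x_a$ with $l_a\le d_a\le u_a$ for $a<N$. An extension $\pi\in\rpp(P)$ is such a choice together with a value $d_N\ge l_N$. The ranks found above give
\begin{align*}
m(y_b^-,x_a)=m(x_b,y_a^+)=m(x_b,x_a)&=m_a-m_b&&(b\le a),\\
m(x_b,y_a^-)=m(y_b^+,x_a)&=m_a-m_b-1&&(b<a),
\end{align*}
where there is no element $y_N^+$. Comparing with \eqref{eq:w}, we see that the factors of $W_P(\pi)$ involving an element of color $i$ multiply to $w^+(d)$, and those of $W_{P'}(\pi')$ multiply to $w^-(d)$. The other factors depend only on $\sigma$ and are the same for $P$ and $P'$.

It remains to compare exponents. Let $\gamma=\sum_{c(x)\ne0,i}\sigma(x)\alpha_{c(x)}$ and $\gamma_0=\gamma+\sum_{a\le N}l_a\alpha_i$. Since $\sigma(\hat0)=0$, we have $s_i\gamma=\gamma+\sum_{y\in Y}\sigma(y)\alpha_i=\gamma_0+\sum_{a<N}u_a\alpha_i$. Therefore
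\[
\beta(\pi)=\gamma_0+\sum_{a\le N}(d_a-l_a)\,\alpha_i,\qquad
s_i\beta(\pi')=\gamma_0+\sum_{a<N}(u_a-d_a)\,\alpha_i.
\]
In particular, $s_i(Z_{P'})$ is a power series. After the common factors are cancelled, the required identity is Proposition~\ref{prop:local} with $z=e^{\alpha_i}$.
\end{proof}

\subsection{Matching with roots}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We induct on $|P|$. If $P=\{\hat0\}$, then $Z_P=1$, and $\Phi^+_\mu$ is empty because $\mu=\omega_k$ is dominant. Otherwise take $p$, $i$ and $P'$ as in Proposition~\ref{prop:step}, and let $\mu'=\mu_{P'}=\mu+\alpha_i$. All elements of $P'$ with color equal or adjacent to $i$ lie below $p$, so \eqref{eq:count} for $x=p$ says that $(\mu',\alpha_i)=1$. Hence $\mu=s_i\mu'$ and $(\mu,\alpha_i)=-1$. Since $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$ and preserves the pairing,
\[
\Phi^+_\mu=\{\alpha_i\}\sqcup s_i\Phi^+_{\mu'}.
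\]
Proposition~\ref{prop:step} and the induction hypothesis now give
\[
Z_P=F(e^{\alpha_i})\prod_{\alpha\in\Phi^+_{\mu'}}F(e^{s_i\alpha})=\prod_{\alpha\in\Phi^+_\mu}F(e^\alpha).\qedhere
\]
\end{proof}

\end{document}
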